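# Recovery of the phase function in time-dependent inverse transport without angular resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-dependent inverse transport problem with isotropic sources and detectors that average over all directions. Earlier uniqueness results for such data require the phase function to be known. We show that measurements in an arbitrarily thin layer around a convex domain, during any time larger than twice its diameter, determine the absorption $\sigma(x)$ and the whole scattering kernel $k(x,v'\cdot v)$. This holds in every dimension $d\ge2$ for bounded measurable coefficients of any size, and we give stability estimates. For measurements on the boundary alone, we prove uniqueness for Gevrey coefficients on generic convex domains, and for Henyey–Greenstein media with unknown anisotropy on every smooth convex domain when $d\ge3$.

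## 1 Introduction

Optical tomography seeks the optical parameters of a body from light that is injected and collected outside it. In the transport model these parameters are the total absorption $\sigma(x)$ and the scattering kernel. If the medium has no preferred direction, the kernel has the form $k(x,v'\cdot v)$, where $v'$ and $v$ are the directions before and after a collision. Its normalized dependence on $v'\cdot v$ is called the phase function.

What can be recovered depends on the data. When sources and detectors both resolve directions, uniqueness is due to Choulli and Stefanov [CS1, CS2]. Bal and Jollivet [BJ1] proved stability in the time-dependent case, for observation times larger than twice the diameter. Averaging detectors combined with directional sources are studied by Langmore [L] and, with interior data, by Hellmuth et al. [HKLT]. See [B1] for a review.

Most instruments resolve directions on neither side. The stationary problem is then severely ill-posed [BLM, B2]. With time resolution, Bal and Jollivet [BJ2] recovered $\sigma$ and, under conditions on the domain and on the support of $k$, the spatial factor of the kernel. Time-harmonic versions are in [BJLM, BM]. These results need the phase function to be given, because the singularities they use only carry the forward value $k(x,1)$. An unknown anisotropy factor has been reconstructed numerically [AFA], but we know of no uniqueness theorem even for this single parameter.

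This paper shows that an arbitrary position-dependent phase function can be recovered with no angular resolution. Our main result, Theorem 3.1, places sources and detectors in a thin layer around the body. It needs the same observation time as [BJ1], and no smallness, continuity or vanishing near the boundary. Theorems 3.3 and 3.4 treat the boundary data of [BJ2].

The main step is to combine exterior sources so that they act like an isotropic source at an interior point of space-time, and to do the same for detectors. When such a virtual source and detector are close and timelike separated, the signal is dominated by single scattering between them, at all angles.

Exterior approximation is used in a similar spirit in the fractional Calderón problem [GSU, RS], and unique continuation for averaged line integrals appears in [IM]. Our construction applies the deformation of analytic surfaces of Holmgren and John [J], known in integral geometry from [St], in Penrose's compactification of Minkowski space [P].

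Section 2 describes the measurements and their collision expansion. Section 3 states the results. The virtual sources are constructed in section 4, and the stability estimates are proved in section 5. Sections 6 and 7 deal with boundary data.

## 2 The forward problem

### 2.1 The linear Boltzmann transport equation

Let $X\subset\mathbb R^d$, $d\ge2$, be bounded, open and convex, with diameter $D$. Write $\mathbb S=\mathbb S^{d-1}$. We call a pair of Borel functions $\sigma$ on $\mathbb R^d$ and $k$ on $\mathbb R^d\times[-1,1]$ *admissible* if both vanish for $x\notin X$ and take values in $[0,M]$ for some $M$. Consider

$$
\partial_tu+v\cdot\nabla_xu+\sigma(x)u=\int_{\mathbb S}k(x,v'\cdot v)u(t,x,v')\,dv'+f(t,x),\qquad u|_{t=0}=0,\tag{2.1}
$$

for $t>0$ and $(x,v)\in\mathbb R^d\times\mathbb S$. For $f\in L^1$ the solution is the sum of its collision series, and $\|u(t)\|_{L^1}\le|\mathbb S|e^{|\mathbb S|Mt}\|f\|_{L^1}$; see [DL].

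### 2.2 Averaged measurements

For $\delta>0$ let $W=\{x:0<\operatorname{dist}(x,X)<\delta\}$. The *layer operator*

$$
\mathcal Af=\Big(\int_{\mathbb S}u\,dv\Big)\Big|_{(0,T)\times W}
$$

is bounded on $L^1((0,T)\times W)$. We write $\|\cdot\|$ for the operator norm on this space.

If $\partial X$ is smooth, with outer normal $\nu$, we also consider the *boundary operator*

$$
\mathcal B_Xf(t,x)=\int_{\nu(x)\cdot v>0}u(t,x,v)\,\nu(x)\cdot v\,dv,\qquad (t,x)\in(0,\infty)\times\partial X.
$$

Here $u$ solves the equation in $X$ without volume source, with $u(t,x,v)=f(t,x)$ for $x\in\partial X$ and $\nu(x)\cdot v<0$. This is the averaged albedo operator of [BJ2] with constant source and detector profiles.

### 2.3 Light rays and the collision expansion

A light ray is a line $\gamma(t)=(t,x_0+tv)$ with $v\in\mathbb S$. We set $d\gamma=dx_0\,dv$. Let $\mathcal L$ be the set of rays that meet $\mathbb R\times X$, and let $t_-(\gamma)<t_+(\gamma)$ be their entry and exit times. Put

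$$
Lf(\gamma)=\int_{\mathbb R}f(\gamma(t))\,dt,\qquad L_-f(\gamma)=\int_{-\infty}^{t_-}f(\gamma(t))\,dt,\qquad L_+f(\gamma)=\int_{t_+}^{\infty}f(\gamma(t))\,dt.
$$

The attenuation factors are $E(x',x)=\exp(-\int_{[x',x]}\sigma)$ and $E_\pm(x,v)=\exp(-\int_0^\infty\sigma(x\pm sv)\,ds)$.

A path with $n\ge1$ collisions is given by its first collision $(t_1,x_1)$, directions $v_0,\dots,v_n$, and lengths $s_1,\dots,s_{n-1}>0$. The other collisions are $(t_{i+1},x_{i+1})=(t_i,x_i)+s_i(1,v_i)$. The incoming ray $\gamma'$ passes through $(t_1,x_1)$ with direction $v_0$. The outgoing ray $\gamma$ passes through $(t_n,x_n)$ with direction $v_n$. The weight of the path is

$$
w_n=E_-(x_1,v_0)\,E_+(x_n,v_n)\prod_{i=1}^nk(x_i,v_{i-1}\cdot v_i)\prod_{i=1}^{n-1}E(x_i,x_{i+1}).
$$

Define $m=\sum_{n\ge0}m_n$ on $\mathcal L\times\mathcal L$ by

$$
\int F\,dm_0=\int_{\mathcal L}F(\gamma,\gamma)\big(e^{-L\sigma(\gamma)}-1\big)d\gamma,\qquad
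\int F\,dm_n=\int F(\gamma',\gamma)\,w_n\,dt_1dx_1\prod_{i=0}^ndv_i\prod_{i=1}^{n-1}ds_i .
$$

A tilde marks objects attached to a second admissible pair $(\tilde\sigma,\tilde k)$. We put $\Lambda=T/2$ and translate time so that measurements take place in $(-\Lambda,\Lambda)$.

**Lemma 2.1.** *The measure $m$ is carried by $\{t_-(\gamma')\le t_+(\gamma)\}$. Its total variation on $\{t_-(\gamma')\ge-\Lambda,\ t_+(\gamma)\le\Lambda\}$ is bounded in terms of $X,T,M$. For bounded $f,g$ vanishing outside $(-\Lambda,\Lambda)\times W$,*

$$
\int g\,(\mathcal A-\tilde{\mathcal A})f\,dt\,dx=\int L_-f(\gamma')\,L_+g(\gamma)\,d(m-\tilde m).\tag{2.2}
$$

*Proof.* The first claim is clear. On the indicated set, $|m_0|$ has mass at most the measure of the rays meeting $[-\Lambda,\Lambda]\times X$. For $n\ge1$, $m_n$ has mass at most $|X|\,|\mathbb S|^{n+1}(MT)^n/(n-1)!$. Formula (2.2) is the collision series, with the vacuum contribution subtracted from both operators. ∎

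## 3 Uniqueness and stability results for the inverse problem

### 3.1 Recall of uniqueness results

By [BJ2], the ballistic part of $\mathcal B_X$ gives the X-ray transform of $\sigma$. If $k$ is continuous and vanishes near $\partial X$, the next singularity gives the integrals of $(\tau_-\tau_+)^{-(d-1)/2}k(x,1)$ along chords. Here $\tau_\pm$ are the distances from $x$ to the two ends of the chord. No other scattering angle enters these quantities.

### 3.2 Virtual sources and detectors

Let $T>2D$. Decreasing $\delta$ only discards data, so we may assume that

$$
D+\delta+2\eta<\Lambda\tag{3.1}
$$

for some fixed $\eta>0$. Through section 5, constants $C$ depend only on $X,T,\delta,\eta,M$ unless stated otherwise. Let

$$
\mathcal K=\{(t,x):|t|\le\eta,\ \operatorname{dist}(x,X)\le\eta\},
$$

and define $\mathcal K'$ in the same way with $\eta/2$. Every ray of $\mathcal L$ that meets $\mathcal K$ has $|t_\pm|\le D+2\eta<\Lambda$.

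**Proposition 3.1.** *Let $\varphi$ be supported in $\mathcal K$ with $\|\varphi\|_{C^1}\le1$, and let $N\ge1$ be an integer. There are Borel functions $f_\pm$ vanishing outside $(-\Lambda,\Lambda)\times W$ such that $|f_\pm|\le e^{CN}$ and*

$$
|L_\pm f_\pm(\gamma)-L\varphi(\gamma)|\le C/N\qquad\text{for all }\gamma\in\mathcal L\text{ with }\pm t_\pm(\gamma)\ge-\Lambda.
$$

Proposition 3.1 is proved in section 4. It gives access to the *virtual measurements*

$$
V(K)=\int\Big(\iint_{\mathbb R^2}K(\gamma'(t'),\gamma(t))\,dt'dt\Big)dm(\gamma',\gamma),
$$

for smooth kernels $K$ supported in $\mathcal K'\times\mathcal K'$. The next lemma extracts $k$ from them. For $H\in C_c^\infty(X\times(-1,1))$ let

$$
\mathcal S(H)=\int_{X\times\mathbb S\times\mathbb S}H(x,v'\cdot v)\,k(x,v'\cdot v)\,E_-(x,v')E_+(x,v)\,dx\,dv'dv .
$$

**Lemma 3.1.** *For $0<h\le\eta/4$ there is a smooth kernel $K_h$, supported in $\mathcal K'\times\mathcal K'$ and independent of $(\sigma,k)$, such that*

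$$
\|K_h\|_{C^j}\le C_jh^{-j-2}\|H\|_{C^{j+1}},\qquad |V(K_h)-\mathcal S(H)|\le Ch^{1/5}\|H\|_{C^2}.
$$

### 3.3 First stability result

Let $\varepsilon=\|\mathcal A-\tilde{\mathcal A}\|$. Negative powers of $|\ln\varepsilon|$ are read as $0$ when $\varepsilon=0$. The following is our main result.

**Theorem 3.1.** *Let $d\ge2$, $\delta>0$ and $T>2\operatorname{diam}(X)$. Let $(\sigma,k)$ and $(\tilde\sigma,\tilde k)$ be admissible, with $\varepsilon\le1/2$. Then:*

*i.* $\ \|\sigma-\tilde\sigma\|_{H^{-1/2}(\mathbb R^d)}\le C\varepsilon^{1/2}$.

*ii. For every $H\in C_c^\infty(X\times(-1,1))$,*

$$
|\mathcal S(H)-\tilde{\mathcal S}(H)|\le C\,|\ln\varepsilon|^{-1/(10d+36)}\,\|H\|_{C^{2d+6}}.
$$

*iii. If $\mathcal A=\tilde{\mathcal A}$, then $\sigma=\tilde\sigma$ and $k=\tilde k$ almost everywhere.*

### 3.4 Second stability result

Now extend $k$ by zero to $\mathbb R^{d+1}$.

**Theorem 3.2.** *In the setting of Theorem 3.1, assume that $\sigma,\tilde\sigma,k,\tilde k$ have $H^r$ norms at most $M$ for some $0<r<1/2$. There is $\kappa=\kappa(d,r)>0$ such that, with $C$ depending also on $r$,*

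$$
\|\sigma-\tilde\sigma\|_{L^2(X)}\le C\varepsilon^{r/(2r+1)},\qquad
\|k-\tilde k\|_{L^2(X\times\mathbb S\times\mathbb S)}\le C|\ln\varepsilon|^{-\kappa}.
$$

This class allows jumps, including at $\partial X$. Lemma 3.1 and Theorems 3.1 and 3.2 are proved in section 5.

### 3.5 Measurements on the boundary alone

Let $Z$ be a compact convex neighborhood of $0$. For positive $R\in C^\infty(\mathbb S)$ put $X_R=\{r\theta:0\le r<R(\theta)\}$. Let $\mathcal X$ be the open subset of $C^\infty(\mathbb S)$ on which $Z\subset X_R$ and $\partial X_R$ has positive principal curvatures.

Let $\mathcal C$ be a class of smooth nonnegative pairs $(\sigma,k)$ vanishing for $x\notin Z$. Assume that $\mathcal C$ is a countable union of compact sets in the $C^\infty$ topology. For example, $\mathcal C$ may consist of all such pairs that belong to some Gevrey class.

**Theorem 3.3.** *Let $d\ge2$. There is a residual, hence dense, set of $R\in\mathcal X$ for which the map $(\sigma,k)\mapsto\mathcal B_{X_R}$ is injective on $\mathcal C$.*

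No genericity is needed for the standard model of biomedical optics, the Henyey–Greenstein kernel

$$
k(x,\mu)=\frac{\sigma_s(x)}{|\mathbb S|}\,\frac{1-g(x)^2}{(1+g(x)^2-2g(x)\mu)^{d/2}}.\tag{3.2}
$$

**Theorem 3.4.** *Let $d\ge3$ and let $X$ be any bounded convex domain with smooth boundary. Consider media (3.2) with nonnegative $\sigma,\sigma_s\in C_c^\infty(X)$ and smooth $g:X\to(-1,1)$. Within this class, $\mathcal B_X$ determines $\sigma$, $\sigma_s$, and $g$ on $\{\sigma_s>0\}$.*

These theorems are proved in sections 6 and 7.

**Remark 3.1.** We do not know whether the logarithm in Theorem 3.2 is necessary. We also do not know whether Theorem 3.3 holds for every convex domain, for instance the ball.

## 4 Proof of Proposition 3.1

A ray that leaves $X$ can be continued through infinity, and it then runs through a second copy of space-time. We move a detecting surface analytically along the rays, from the layer to the second copy of $\mathcal K$. Three lemmas prepare this.

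For $q=(t,x)$ let

$$
z(q)=\tfrac12(1+|x|^2-t^2)+it\in\mathbb C\setminus(-\infty,0],\qquad Y(q)=\big(\tfrac12(1-|x|^2+t^2),\,x\big)\in\mathbb R^{1+d}.
$$

Then $|z|=|Y|=:\varrho$. The Penrose map is $\Pi=(\arg z,\,Y/\varrho)$, with values in $\mathbb R\times\mathbb S^d$. We write points of this cylinder as $(s,\omega)$ with $\omega=(\omega_0,\omega')$, and set $\iota(s,\omega)=(s+\pi,-\omega)$. The following facts are classical.

**Lemma 4.1.** *(i) $\Pi$ is a diffeomorphism onto $\mathcal O=\{|s|<\pi,\ \cos s+\omega_0>0\}$, and $\mathcal O\cap\iota\mathcal O=\emptyset$.*

*(ii) For each ray $\gamma$ there is a curve $\Gamma_\gamma(s)=(s,e\cos s+e'\sin s)$, with $e,e'$ orthonormal, such that*

$$
\Pi(\gamma(t))=\Gamma_\gamma(s(t)),\qquad \frac{ds}{dt}=\frac{z_\gamma}{\varrho^2},\qquad z_\gamma=\tfrac12(1+|x_0|^2).
$$

*The range of $s(t)$ is $(s_\infty-\pi,s_\infty)$ for some $s_\infty\in(0,\pi)$, and $\Gamma_\gamma(s)\notin\mathcal O$ for all other $s$. Moreover $\Gamma_\gamma(s+\pi)=\iota\Gamma_\gamma(s)$.*

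*(iii) If $q$ lies in the open future cone of $p$, their images satisfy $s_q-s_p>\operatorname{dist}_{\mathbb S^d}(\omega_q,\omega_p)$.*

*Proof.* The inverse of $\Pi$ is $(t,x)=(\sin s,\omega')/(\cos s+\omega_0)$, and $\iota$ changes the sign of $\cos s+\omega_0$. This gives (i).

Along $\gamma$, both $Y$ and $z=z_\gamma+t(x_0\cdot v+i)$ are affine in $t$. Hence $Y=Oz$ for a real linear map $O$. The quadratic form $|Oz|^2-|z|^2$ vanishes on a line that misses $0$, so $O$ is an isometry. Take $e=O1$, $e'=Oi$ and $s_\infty=\arg(x_0\cdot v+i)$. Differentiating $\arg z$ gives $ds/dt$. On $\Gamma_\gamma$, the function $\cos s+\omega_0$ is a linear combination of $\cos s$ and $\sin s$ that is positive on $(s_\infty-\pi,s_\infty)$. It is therefore a positive multiple of $\sin(s_\infty-s)$, and (ii) follows.

For (iii), join $p$ to $q$ by two future-directed light segments with different directions. Their image projects to a path in $\mathbb S^d$ of length $s_q-s_p$ with a corner, and such a path is not minimizing. ∎

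Let $\mathcal R=\{\gamma\in\mathcal L:|t_+(\gamma)|\le\Lambda\}$. The *arc* of $\gamma\in\mathcal R$ is the part of $\Gamma_\gamma$ from $\Pi(\gamma(t_+))$ to $s=3\pi$. All arcs lie in $\mathcal Q=[-\pi,3\pi]\times\mathbb S^d\subset\mathbb R^{d+2}$. A dot denotes $d/ds$ along an arc.

**Lemma 4.2.** *There are real polynomials $a,b$ on $\mathbb R^{d+2}$ with the following properties for every $\gamma\in\mathcal R$.*

*(a) On the arc, $\dot a\ge1/200$, and $a$ changes sign.*

*(b) Any point of the arc where $|a|\le1/2$ has the form $\Pi(\gamma(t))$ with $t>t_+$ and $\gamma(t)\in\mathbb R\times W$.*

*(c) On the arc, $\dot b<0$. Also $b<0$ on $\{3\pi\}\times\mathbb S^d$ and on $\Pi([\Lambda,\infty)\times W)$.*

*(d) Both $a$ and $b$ are positive on $\iota\Pi(\mathcal K)$.*

*Proof.* Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,\delta/3]$ and to $0$ on $[2\delta/3,\infty)$. Let $\zeta\in C_c^\infty(\mathbb R)$ equal $1$ on $[-\Lambda,\Lambda+D+\delta]$. Define

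$$
a_0(\Pi(t,x))=1-2\zeta(t)\chi(\operatorname{dist}(x,X)),\qquad a_0=1\ \text{ outside }\mathcal O.
$$

The distance to a convex set is $C^1$ outside its closure, and $a_0-1$ has compact support in $\mathcal O$. Thus $a_0$ is $C^1$.

By convexity, the distance to $X$ is nondecreasing along $\gamma$ for $t\ge t_+$. It is at least $\delta$ for $t\ge t_++D+\delta$. So $a_0$ is nondecreasing from $-1$ to $1$ on each arc, and $|a_0|<1$ only at points of the form described in (b). Choose a polynomial $a$ so close to $a_0+s/100$ in $C^1(\mathcal Q)$ that $\dot a\ge1/200$ and $|a-a_0|<1/4$. This gives (a), (b), and $a>3/4$ on $\iota\mathcal O$.

Next let

$$
\beta_0(\omega)=\max_{p\in\mathcal K}\big(s_p+\operatorname{dist}(\omega,\omega_p)\big).
$$

This function is $1$-Lipschitz and less than $2\pi$. We have $\beta_0(\omega)-s\ge0$ on $\iota\Pi(\mathcal K)$. By (3.1), Lemma 4.1(iii) and compactness, $\beta_0(\omega)-s\le-2\xi$ on $\Pi(\{\Lambda\}\times\overline W)$ for some $\xi\in(0,1)$.

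Mollify $\beta_0+\xi$ by rotations, multiply by a factor slightly below $1$, and approximate in $C^1$. This yields a polynomial $\beta$ with $\beta_0<\beta<\beta_0+2\xi$ and $|\nabla_{\mathbb S^d}\beta|<1$ on $\mathbb S^d$.

Put $b=\beta(\omega)-s$. It decreases strictly along the curve $\Gamma_\gamma$ of every light ray. It is positive on $\iota\Pi(\mathcal K)$, and negative at $s=3\pi$ and on $\Pi(\{\Lambda\}\times W)$. Finally, a point $(t,x)$ with $t>\Lambda$ is reached from $(\Lambda,x)$ by two light segments. This proves the rest of (c). ∎

**Lemma 4.3.** *Let $0<c_0\le c_1$, $r>0$ and $U=\{c\in\mathbb C:\operatorname{dist}(c,[0,c_1])<r\}$. For each $n\ge1$ there is $w\in L^\infty(0,c_0)$ with $\|w\|_\infty\le e^{Cn}$ such that*

$$
\Big|\int_0^{c_1}F\,dc-\int_0^{c_0}Fw\,dc\Big|\le e^{-n}\sup_U|F|
$$

*for all bounded holomorphic $F$ on $U$. Here $C=C(c_0,c_1,r)$.*

*Proof.* Suppose $\sup_U|F|=1$. Then $F$ is $r^{-1}$-Lipschitz on $[0,c_0]$, so $\sup_{[0,c_0]}|F|\le C\|F\|_{L^1(0,c_0)}^{1/2}$. The two-constants theorem in $U\setminus[0,c_0]$ gives $\sup_{[0,c_1]}|F|\le C\|F\|_{L^1(0,c_0)}^{\vartheta}$ for some $\vartheta\in(0,1)$. By Young's inequality and homogeneity, every $F$ satisfies

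$$
\Big|\int_0^{c_1}F\,dc\Big|\le e^{Cn}\|F\|_{L^1(0,c_0)}+e^{-n}\sup_U|F|.
$$

Extend the functional $(F,F)\mapsto\int_0^{c_1}F$ to $L^1(0,c_0)\oplus H^\infty(U)$ by Hahn–Banach, keeping this bound. Its first component is $w$. ∎

*Proof of Proposition 3.1.* By time reversal it suffices to construct $f_+$. If $t_+(\gamma)>\Lambda$, both $L\varphi(\gamma)$ and $L_+f_+(\gamma)$ vanish. So we consider $\gamma\in\mathcal R$.

*Step 1: a family of surfaces.* Call $\gamma$ *active* if its arc meets $\mathcal D=\{a\ge0,\ b>0\}$. By (a) and (c), the intersection is then an interval on which $a/b$ increases from $0$ to $\infty$. Let $s_\gamma(c)$, $c\ge0$, be the inverse function.

For continuous $P$ and bounded, compactly supported Borel $w$, put $P_w=P\,w(a/b)$ on $\mathcal D$ and $P_w=0$ elsewhere. For active $\gamma$,

$$
\int_{\rm arc}P_w\,ds=\int_0^\infty F_\gamma(c)\,w(c)\,dc,\qquad F_\gamma(c)=P\big(\Gamma_\gamma(s_\gamma(c))\big)\,s_\gamma'(c).\tag{4.1}
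$$

For inactive $\gamma$ the left side is zero, and we set $F_\gamma=0$.

Choose $c_0>0$ with $c_0\max_{\mathcal Q}|b|\le1/2$. By (d), choose $c_1\ge c_0$ with $a/b\le c_1$ on $\iota\Pi(\mathcal K)$.

The function $(s,c)\mapsto(a-cb)(\Gamma_\gamma(s))$ is entire, and it is bounded on bounded sets uniformly in $\gamma$. It vanishes at $(s_\gamma(c),c)$, where its $s$-derivative is at least $1/200$. By the holomorphic implicit function theorem, $s_\gamma$ extends to a disc around each $c\in[0,c_1]$. The radius of the disc and the bounds on $s_\gamma$ and $s'_\gamma$ are independent of $c$ and $\gamma$. These extensions agree on overlaps because they agree for real $c\ge0$. Thus all the $s_\gamma$ extend to one set $U$ as in Lemma 4.3.

*Step 2: the target.* Define $\Phi(\iota\Pi(q))=\varrho(q)^2\varphi(q)$, and $\Phi=0$ outside $\iota\mathcal O$. Then $\|\Phi\|_{C^1}\le C$. The arc contains the interval $(s_\infty,s_\infty+\pi)$, so Lemma 4.1(ii) gives

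$$
z_\gamma L\varphi(\gamma)=\int_{\rm arc}\Phi\,ds.
$$

Extend $\Phi$ to a $C^1$ function on a cube containing $\mathcal Q$, with comparable norm. Jackson's theorem gives a polynomial $P$ of degree at most $N$ with $|P-\Phi|\le C/N$ on the cube. By the Bernstein–Walsh inequality, $|P|\le e^{CN}$ on any fixed bounded subset of $\mathbb C^{d+2}$. Hence $F_\gamma$ is holomorphic on $U$, with $|F_\gamma|\le e^{C_1N}$.

The support of $\Phi$ lies in $\mathcal D\cap\{a/b\le c_1\}$. So (4.1), with the indicator of $[0,c_1]$ as $w$, yields

$$
\Big|z_\gamma L\varphi(\gamma)-\int_0^{c_1}F_\gamma\,dc\Big|\le C/N.
$$

*Step 3: the detector.* Take $w$ from Lemma 4.3 with $n=(C_1+1)N$, extended by zero. It does not depend on $\gamma$, and

$$
\Big|z_\gamma L\varphi(\gamma)-\int_{\rm arc}P_w\,ds\Big|\le C/N+e^{-N}.
$$

On an arc, $P_w\ne0$ forces $0\le a\le1/2$ and $b>0$. By (b) and (c), such a point is $\Pi(\gamma(t))$ with $t_+<t<\Lambda$ and $\gamma(t)\in\mathbb R\times W$.

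Define $f_+=\varrho^{-2}P_w\circ\Pi$ on $(-\Lambda,\Lambda)\times W$, and $f_+=0$ elsewhere. Then $|f_+|\le e^{CN}$ and $z_\gamma L_+f_+(\gamma)=\int_{\rm arc}P_w\,ds$. Since $z_\gamma\ge1/2$, the proposition follows. ∎

## 5 Proof of Lemma 3.1, Theorems 3.1, 3.2

Multiple scattering is controlled by the following estimate.

**Lemma 5.1.** *For $q\in\mathbb R^{1+d}$ and $h>0$, the set of $(s_i,v_i)_{i=0}^2\in([-T,T]\times\mathbb S)^3$ with $|q+\sum_is_i(1,v_i)|\le2h$ has measure at most $Ch^{11/5}$.*

*Proof.* Fix distinct $v_0,v_1,v_2$, and let $l_1,l_2,l_3$ be the side lengths of their triangle. Its circumradius is at most $1$, so

$$
|(1,v_0)\wedge(1,v_1)\wedge(1,v_2)|\ge|(v_1-v_0)\wedge(v_2-v_0)|\ge l_1l_2l_3/2.
$$

The corresponding set of $(s_0,s_1,s_2)$ therefore has measure at most $Ch^3/(l_1l_2l_3)$. The time component alone gives the bound $Ch$. Interpolating, the measure is at most $Ch^{11/5}(l_1l_2l_3)^{-3/5}$. By the inequality of arithmetic and geometric means,

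$$
(l_1l_2l_3)^{-3/5}\le\sum_{i<j}(l_il_j)^{-9/10}.
$$

The right side is integrable over $\mathbb S\times\mathbb S\times\mathbb S$ because $9/10<d-1$. ∎

*Proof of Lemma 3.1.* Let $F(y,r)=\sqrt r\,H(y,1-2r)$ for $0<r<1$, extended by zero. Since $H$ vanishes near $\mu=1$, Taylor's formula gives $\|F\|_{C^j}\le C_j\|H\|_{C^j}$. For $w\le1$ put

$$
G(y,w)=\frac2\pi\int_0^\infty(\partial_rF)(y,w-\rho)\,\rho^{-1/2}d\rho.
$$

This function is smooth, vanishes for $w\le0$, and satisfies $\|G\|_{C^j}\le C_j\|H\|_{C^{j+1}}$. Abel's inversion formula gives

$$
\int_0^1G\big(y,r(1-\xi^2)\big)d\xi=\frac1{2\sqrt r}\int_0^r\frac{G(y,w)}{\sqrt{r-w}}\,dw=H(y,1-2r).\tag{5.1}
$$

Fix $\zeta\in C_c^\infty(1/2,1)$ with $\int t\zeta(t)\,dt=1$. Fix also a nonnegative $\vartheta\in C_c^\infty(-\eta/4,\eta/4)$ with integral $1$. For $p'=(t',x')$ and $p\in\mathbb R^{1+d}$ set

$$
\Psi(y;t,x)=\zeta(t)\,G\Big(y,1-\frac{|x|^2}{t^2}\Big),\qquad K_h(p',p)=h^{-2}\vartheta(t')\,\Psi\Big(x';\frac{p-p'}h\Big).
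$$

The support and derivative bounds follow at once. Note that $K_h$ vanishes unless $p-p'$ is future timelike. We now evaluate the contribution of each $m_n$ to $V(K_h)$.

*No scattering.* Two points on one ray are not timelike separated, so $m_0$ contributes zero.

*Single scattering.* After integration in $t_1$ and rescaling, $m_1$ contributes the integral of $k(x,v'\cdot v)E_-(x,v')E_+(x,v)$ against

$$
\iint_{\mathbb R^2}\Psi(x-hs'v';\,s'+s,\,s'v'+sv)\,ds'ds.\tag{5.2}
$$

We have $(s'+s)^2-|s'v'+sv|^2=2s's(1-v'\cdot v)$. Thus the integrand vanishes unless $0<s',s<1$. Replacing $x-hs'v'$ by $x$ costs at most $Ch\|H\|_{C^2}$. Then substitute $s=t(1+\xi)/2$ and $s'=t(1-\xi)/2$, and use (5.1) with $r=(1-v'\cdot v)/2$. The integral becomes $H(x,v'\cdot v)$. Hence $m_1$ contributes $\mathcal S(H)+O(h\|H\|_{C^2})$.

*Multiple scattering.* For $n\ge2$, write $p'=(t_1,x_1)-s_0(1,v_0)$ and $p=(t_n,x_n)+s_n(1,v_n)$, with $s_0,s_n\in\mathbb R$. On the support of the integrand,

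$$
|s_0|,|s_n|\le T,\qquad s_1+\dots+s_{n-1}\le T,\qquad\Big|\sum_{i=0}^ns_i(1,v_i)\Big|\le2h.
$$

Use $w_n\le M^n$ and integrate over $t_1\in\mathbb R$ and $x_1\in X$. Apply Lemma 5.1 to the variables with indices $0,1,n$. The contribution of $m_n$ is then at most

$$
Ch^{1/5}\|H\|_{C^1}\frac{M^n(|\mathbb S|T)^{n-2}}{(n-2)!}.
$$

Summing over $n$ completes the proof. ∎

*Proof of Theorem 3.1.* (i) As in [BJ1, BJ2], we isolate the ballistic part. By (2.2), the kernel of $\mathcal A-\tilde{\mathcal A}$ is a finite measure on $((-\Lambda,\Lambda)\times W)^2$. Its total variation is the supremum of its variations over finite product partitions, and so is at most $T|W|\varepsilon$.

The part coming from $m_0-\tilde m_0$ is carried by lightlike separated pairs. The rest is carried by timelike separated pairs, because all flight lengths are now positive and $v_0\ne v_1$ almost everywhere. The two parts are mutually singular, so the ballistic part alone has total variation at most $T|W|\varepsilon$.

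Two distinct points determine their ray. Every ray with $-\Lambda+\delta<t_-<\Lambda-D-\delta$ spends time at least $\delta$ in $(-\Lambda,\Lambda)\times W$ both before entering $X$ and after leaving it. If $\mathcal P$ denotes the X-ray transform, it follows that

$$
\|e^{-\mathcal P\sigma}-e^{-\mathcal P\tilde\sigma}\|_{L^1}\le C\varepsilon
$$

on the space of lines. Both X-ray transforms take values in $[0,MD]$, so $\|\mathcal P(\sigma-\tilde\sigma)\|_{L^2}^2\le C\varepsilon$. The Fourier slice theorem gives $\|f\|_{H^{-1/2}}\le C\|\mathcal Pf\|_{L^2}$ (see [N]), which proves (i).

(ii) Let $\psi,\varphi$ be supported in $\mathcal K$, with $C^1$ norms at most $1$. Take $f_-$ for $\psi$ and $f_+$ for $\varphi$ from Proposition 3.1.

Both $L\psi(\gamma')L\varphi(\gamma)$ and $L_-f_-(\gamma')L_+f_+(\gamma)$ vanish unless $t_-(\gamma')\ge-\Lambda$ and $t_+(\gamma)\le\Lambda$. By Lemma 2.1, $m$ and $\tilde m$ have bounded mass on this set, and there they are carried by pairs with both times in $[-\Lambda,\Lambda]$. So the proposition applies to both factors, and (2.2) gives

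$$
|(V-\tilde V)(\psi\otimes\varphi)|\le e^{C_2N}\varepsilon+C/N.
$$

If $\varepsilon=0$, let $N\to\infty$. Otherwise take $N=\lceil|\ln\varepsilon|/(2C_2)\rceil$. In both cases the left side is at most $C/|\ln\varepsilon|$.

Now let $K$ be smooth and supported in $\mathcal K'\times\mathcal K'$. Expand it in a Fourier series on a large cube of $\mathbb R^{2d+2}$. Multiply in each of its two arguments by a fixed cutoff that is supported in $\mathcal K$ and equals $1$ on $\mathcal K'$. Since $\sum_n(1+|n|)^2|\hat K_n|\le C\|K\|_{C^{2d+5}}$, we obtain

$$
|(V-\tilde V)(K)|\le C\|K\|_{C^{2d+5}}/|\ln\varepsilon|.
$$

Lemma 3.1 then yields

$$
|\mathcal S(H)-\tilde{\mathcal S}(H)|\le C\big(h^{1/5}+h^{-2d-7}|\ln\varepsilon|^{-1}\big)\|H\|_{C^{2d+6}}.
$$

Take $h$ to be a small fixed multiple of $|\ln\varepsilon|^{-5/(10d+36)}$, or let $h\to0$ if $\varepsilon=0$.

(iii) By (i), $\sigma=\tilde\sigma$. The image of $E_-E_+\,dx\,dv'dv$ under $(x,v',v)\mapsto(x,v'\cdot v)$ has a positive density on $X\times(-1,1)$. By (ii), the product of this density with $k-\tilde k$ vanishes. ∎

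*Proof of Theorem 3.2.* The estimate for $\sigma$ follows from Theorem 3.1(i) by interpolation between $H^{-1/2}$ and $H^r$.

Let $f=k-\tilde k$ and $0<\rho<1$. Set $f$ to zero within distance $2\rho$ of the boundary of $X\times(-1,1)$, and mollify at scale $\rho$. The resulting $H\in C_c^\infty(X\times(-1,1))$ satisfies

$$
|H|\le M,\qquad\|H\|_{C^j}\le C_j\rho^{-j},\qquad\|H-f\|_{L^2}\le C\rho^r.
$$

Hence $\|H-f\|_{L^3}\le C\rho^{2r/3}$. The image of $dv'dv$ under $\mu=v'\cdot v$ has density $c(1-\mu^2)^{(d-3)/2}$, which lies in $L^{3/2}$. With integrals over $X\times\mathbb S\times\mathbb S$,

$$
\int f^2E_-E_+=\int(f-H)fE_-E_++\big(\mathcal S(H)-\tilde{\mathcal S}(H)\big)+\int H\tilde k\,(\tilde E_-\tilde E_+-E_-E_+).
$$

The last term is bounded by $C\|\sigma-\tilde\sigma\|_{L^1}$, and $E_-E_+\ge e^{-2MD}$. Therefore

$$
\int f^2\le C\big(\rho^{2r/3}+\rho^{-2d-6}|\ln\varepsilon|^{-1/(10d+36)}+\varepsilon^{r/(2r+1)}\big).
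$$

For small $\varepsilon$, choose $\rho$ to balance the first two terms. For the remaining $\varepsilon$ the claim is trivial. ∎

## 6 Proof of Theorem 3.3

We take Laplace transforms in time. Let $(\sigma,k)$ be smooth and vanish outside a compact convex set $Z$. For $\lambda>|\mathbb S|\,\|k\|_\infty$ and $x',x\notin Z$, put

$$
I_\lambda(x',x)=\frac{(E(x',x)-1)e^{-\lambda|x-x'|}}{|x-x'|^{d-1}}+\sum_{n\ge1}\int\frac{w_n\,e^{-\lambda(s_0+\dots+s_n)}}{(s_0s_n)^{d-1}}\,dx_1\prod_{i=1}^{n-1}ds_i\,dv_i,\tag{6.1}
$$

where $s_0v_0=x_1-x'$ and $s_nv_n=x-x_n$, with $s_0,s_n>0$. This is the transformed kernel of $f\mapsto\int u\,dv$, minus its vacuum value. Define the matrix $J_\lambda$ by inserting the factor $v_0v_n^{\mathsf T}$ in each term. In the first term both directions are $(x-x')/|x-x'|$.

Derivatives in $x',x$ act on at most two of the factors $k$, so the differentiated series converge geometrically. Thus $I_\lambda$ and $J_\lambda$ are smooth on $(\mathbb R^d\setminus Z)^2$, and they depend continuously on $(\sigma,k)$ in the $C^\infty$ topologies. Polar coordinates in each term give

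$$
\sum_{i,j}\partial_{x'_i}\partial_{x_j}(J_\lambda)_{ij}=-\lambda^2I_\lambda.\tag{6.2}
$$

An incoming density $f$ acts as the source $|\nu\cdot v|f\,\delta_{\partial X}$ on inward directions. Therefore, when $Z\subset X$, the equality $\mathcal B_X=\tilde{\mathcal B}_X$ implies

$$
\nu(x')^{\mathsf T}(J_\lambda-\tilde J_\lambda)(x',x)\,\nu(x)=0\qquad\text{on }\partial X\times\partial X.\tag{6.3}
$$

Call a function *flat* on a set if it vanishes there with all its derivatives. The next lemma is in the spirit of Boman's local vanishing theorem [Bo].

**Lemma 6.1.** *Let $R\in\mathcal X$ be real analytic. If $I_\lambda-\tilde I_\lambda$ is flat on $\partial X_R\times\partial X_R$ for all large integers $\lambda$, then $(\sigma,k)=(\tilde\sigma,\tilde k)$.*

*Proof.* The gauge $p(x)=|x|/R(x/|x|)$ is convex, and analytic away from $0$. Let $r_0=\max_Zp<1$. For $r>r_0$, an oriented line $\ell$ that meets $Z$ crosses $\{p=r\}$ transversally, once at $x_\ell^-(r)$ before $Z$ and once at $x^+_\ell(r)$ after it. These points are analytic in $(\ell,r)$, and the set of such lines is compact.

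For polynomials $P_\pm$ let

$$
\mathcal F(r',r)=\int_{p(x')=r'}\int_{p(x)=r}(I_\lambda-\tilde I_\lambda)(x',x)\,\frac{P_-(x')P_+(x)}{|\nabla p(x')|\,|\nabla p(x)|}\,dS(x)\,dS(x').
$$

In (6.1) we have $s_0=(x_1-x')\cdot v_0$ and $s_n=(x-x_n)\cdot v_n$. Returning to polar coordinates and using the coarea formula, we get

$$
\mathcal F(r',r)=\int F^-_{\ell'}(r')F^+_\ell(r)\,d\mathfrak m(\ell',\ell),\qquad F_\ell^\pm(r)=\frac{P_\pm(x)e^{\mp\lambda x\cdot v}}{|v\cdot\nabla p(x)|}\bigg|_{x=x_\ell^\pm(r)}.
$$

Here $v$ is the direction of $\ell$. The finite signed measure $\mathfrak m$ lives on pairs of lines meeting $Z$ and does not depend on $r',r$. The first term of (6.1) gives its diagonal part.

Thus $\mathcal F$ is analytic on $(r_0,\infty)^2$. It is flat at $(1,1)$ by hypothesis, so it vanishes identically. By density of polynomials, $I_\lambda=\tilde I_\lambda$ for $x',x\notin X_R$. A Laplace transform is determined by its values at large integers. Hence the layer operators around $X_R$ agree for every $T$, and Theorem 3.1 applies. ∎

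**Lemma 6.2.** *Let $\mathcal V$ be a countable union of compact subsets of $C^\infty(\mathbb R^d\setminus Z;\mathbb R^d)$. For a residual set of $R\in\mathcal X$, every field of $\mathcal V$ that is tangent to $\partial X_R$ is flat on $\partial X_R$.*

*Proof.* Enlarge $\mathcal V$ by all fields $(\partial_i\phi)e_j-(\partial_j\phi)e_i$, where $\phi$ is a derivative of any order of a component of a field in $\mathcal V$. The enlarged family is still a countable union of compact sets.

Suppose a field of $\mathcal V$ vanishes on $\partial X_R$ but is not flat there. Then some such $\phi$ vanishes on $\partial X_R$ while $\nabla\phi$ does not vanish identically on it. One of the added fields is then tangent to $\partial X_R$ and somewhere nonzero on it.

It therefore suffices to prove the following for a compact family $\mathcal V_0$ and $c>0$. Let $\mathcal N$ be the set of $R$ for which some field of $\mathcal V_0$ is tangent to $\partial X_R$ and has length at least $c$ at some point of it. Then $\mathcal N$ is nowhere dense.

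The set $\mathcal N$ is closed in $\mathcal X$. Suppose $R$ is an interior point. Then for some integer $j\ge2$ and all large $n$, $\mathcal N$ contains

$$
R_n(\theta)=R(\theta)+n^{-j-1}\sum_{i=1}^d2^i\cos(n\theta_i),
$$

since $R_n\to R$ in $C^j$. Integral curves of the corresponding fields give curves $y_n:\mathbb R\to\partial X_{R_n}$ that are bounded in $C^\infty$, with $|y_n'(0)|\ge c$.

Let $\theta^n=y_n/|y_n|$. Since $y_n=R_n(\theta^n)\theta^n$ and $R_n$ is bounded in $C^1$, the vectors $(\theta^n)'(0)$ stay away from zero. Now

$$
\sum_i2^i\cos\big(n\theta^n_i(s/n)\big)=n^{j+1}\big(|y_n|-R\circ\theta^n\big)(s/n).
$$

The derivative of order $j+2$ of the right side is $O(1/n)$. Along a subsequence, the left side converges locally uniformly to $\sum_i2^i\cos(\phi_i+s\omega_i)$ with $\omega\ne0$. This limit is a bounded polynomial in $s$, hence constant. But its component of frequency $\max_i|\omega_i|$ is nonzero, because each $2^i$ exceeds the sum of the preceding weights. This is a contradiction. ∎

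*Proof of Theorem 3.3.* The pairs of distinct media in $\mathcal C$ form a countable union of compact sets $\mathcal E_j$. Choose $\lambda_j$ so that (6.1) is defined on $\mathcal E_j$ for $\lambda\ge\lambda_j$.

Let $\mathcal U_j$ be the set of $R\in\mathcal X$ with the following property: for every pair in $\mathcal E_j$, there is an integer $\lambda\ge\lambda_j$ such that $I_\lambda-\tilde I_\lambda$ is not flat on $\partial X_R\times\partial X_R$. This set is open by compactness of $\mathcal E_j$. By Lemma 6.1 it contains every analytic $R$, so it is dense.

Write $\Delta=J_\lambda-\tilde J_\lambda$. Let $\mathcal V$ consist of the fields

$$
x\mapsto\Delta(x',x)^{\mathsf T}e\qquad\text{and}\qquad x'\mapsto\partial_x^\alpha\Delta(x',x)\,e.
$$

Here $j$, the pair in $\mathcal E_j$, the integer $\lambda\ge\lambda_j$, the multi-index $\alpha$, the unit vector $e$ and the frozen point outside $Z$ are all arbitrary. This family is a countable union of compact sets.

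Let $R$ belong to every $\mathcal U_j$ and to the residual set of Lemma 6.2. Suppose a pair in $\mathcal E_j$ has the same boundary operator on $X_R$, and let $\lambda\ge\lambda_j$ be an integer. By (6.3), for each $x'\in\partial X_R$ the field $\Delta(x',\cdot)^{\mathsf T}\nu(x')$ is tangent to $\partial X_R$. It is therefore flat there.

This says that for each $x\in\partial X_R$, all the fields $\partial_x^\alpha\Delta(\cdot,x)e$ are tangent to $\partial X_R$. So they too are flat. Hence $\Delta$ is flat on $\partial X_R\times\partial X_R$, and by (6.2) so is $I_\lambda-\tilde I_\lambda$. This contradicts $R\in\mathcal U_j$. ∎

## 7 Proof of Theorem 3.4

We use the following known fact.

**Lemma 7.1.** *Let $d\ge3$, let $w\in C^\infty(\mathbb R^d\times\mathbb S)$ be positive, and let $f\in C_c(\mathbb R^d)$. If $\int w(y+sv,v)f(y+sv)\,ds=0$ for all $(y,v)$, then $f=0$.*

Indeed, the weighted X-ray transform is locally injective near a strictly convex boundary point when $d\ge3$; see [PSUZ, Theorem 1.3], which extends [UV]. Apply this at each boundary point of the smallest ball centered at $0$ that contains the support of $f$. Only the values of $w$ near that support matter.

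*Proof of Theorem 3.4.* Suppose two media have the same $\mathcal B_X$. Let $Z\subset X$ be a compact convex set containing their supports. Fix a chord of $X$ from $x'$ to $x$, with direction $v_0$.

Multiply (6.3) by $e^{\lambda|x-x'|}$ and let $\lambda\to\infty$. Almost every scattered path is longer than the chord, so dominated convergence gives $E(x',x)=\tilde E(x',x)$. Thus $\sigma=\tilde\sigma$.

Next telescope the difference between the products of $k$ and of $\tilde k$ in (6.3), and sum the series. We obtain

$$
\int_Z e^{-\lambda\phi(y)}Q_\lambda(y)\,dy=0,\qquad \phi(y)=|y-x'|+|x-y|-|x-x'|,\tag{7.1}
$$

where

$$
Q_\lambda(y)=\iint(k-\tilde k)(y,v'\cdot v)\,\big(\alpha\,\delta_{\theta'}(v')+\alpha_\lambda(y,v')\big)\big(\alpha^*\delta_\theta(v)+\alpha_\lambda^*(y,v)\big)\,dv'dv.
$$

Here $\theta'=(y-x')/|y-x'|$ and $\theta=(x-y)/|x-y|$. The unscattered amplitude is $\alpha(y)=|\nu(x')\cdot\theta'|\,E(x',y)\,|y-x'|^{1-d}$. The scattered amplitude $\alpha_\lambda$ is obtained by iterating

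$$
\alpha_\lambda(y,v)=\int_0^De^{-\lambda(s+|y-sv-x'|-|y-x'|)}E(y-sv,y)\,q_\lambda(y-sv,v)\,ds,
$$

$$
q_\lambda(y,v)=\alpha(y)k(y,\theta'\cdot v)+\int k(y,v'\cdot v)\alpha_\lambda(y,v')\,dv'.
$$

The starred quantities are the corresponding ones for the detector at $x$, the reversed flow and the kernel $\tilde k$.

The bracket in the exponent is at least $s(1-\theta'\cdot v)$. Since $d\ge3$,

$$
\int_{\mathbb S}\frac{dv}{1+\lambda(1-\theta'\cdot v)}\le C\,\frac{\ln\lambda}{\lambda}.
$$

So for large $\lambda$ the iteration converges uniformly, and

$$
q_\lambda=\alpha k+O(\ln\lambda/\lambda),\qquad 0\le\alpha_\lambda\le\frac C{1+\lambda(1-\theta'\cdot v)}.\tag{7.2}
$$

Rescaling $s$ by $\lambda$ shows that

$$
\lambda\alpha_\lambda(y,v)\to\frac{\alpha(y)k(y,\theta'\cdot v)}{1-\theta'\cdot v}\tag{7.3}
$$

locally uniformly where $v\ne\theta'$. The same statements hold for $\alpha^*_\lambda$, with $\alpha^*$, $\theta$ and $\tilde k$.

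Write $y=x'+\tau v_0+\lambda^{-1/2}z$ with $z\perp v_0$, and let $\varkappa=1/\tau+1/(|x-x'|-\tau)$. As $\lambda\to\infty$,

$$
\lambda\phi\to\tfrac12\varkappa|z|^2,\qquad\lambda(1-\theta'\cdot\theta)\to\tfrac12\varkappa^2|z|^2.
$$

On $Z$ we also have $\lambda\phi\ge c|z|^2$ and $\lambda(1-\theta'\cdot\theta)\le C|z|^2$. Along the chord, $\alpha\alpha^*$ is a positive constant times $\varkappa^{d-1}$.

Rewrite (3.2) as

$$
k=a\,\big(1+\beta(1-\mu)\big)^{-d/2},\qquad a=\frac{\sigma_s(1+g)}{|\mathbb S|(1-g)^{d-1}},\qquad\beta=\frac{2g}{(1-g)^2}>-\frac12 .
$$

The parameter $\beta$ is strictly increasing in $g$.

By (7.2), $Q_\lambda$ is bounded and tends to $\alpha\alpha^*(a-\tilde a)$. The leading order of (7.1) is therefore

$$
\int\varkappa^{(d-1)/2}(a-\tilde a)\,d\tau=0,
$$

which is the transform found in [BJ2]. The function $\varkappa=1/\tau_-+1/\tau_+$ is smooth and positive on $X\times\mathbb S$. Lemma 7.1 gives $a=\tilde a$.

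Consequently $k-\tilde k=-f(y)(1-\mu)h(y,\mu)$, where $f=a(\beta-\tilde\beta)$ and

$$
h=\frac d2\int_0^1\big(1+(t\beta+(1-t)\tilde\beta)(1-\mu)\big)^{-d/2-1}dt>0.
$$

We have $1-v\cdot\theta\le2(1-v\cdot\theta')+2(1-\theta'\cdot\theta)$, and likewise with $\theta$ and $\theta'$ exchanged. Together with (7.2), this bounds the integrands of the two mixed terms of $\lambda Q_\lambda$ by $C(1+|z|^2)$. The unscattered term obeys the same bound. The term containing $\alpha_\lambda\alpha^*_\lambda$ is $O((\ln\lambda)^2/\lambda)$. By (7.3) and dominated convergence,

$$
\lambda Q_\lambda\to-\alpha\alpha^*f\Big(\tfrac12\varkappa^2|z|^2h(y,1)+b(y)\Big),\qquad b(y)=\int_{\mathbb S}\big(h\,(k+\tilde k)\big)(y,v_0\cdot v)\,dv\ge0.
$$

Multiplying (7.1) by $\lambda^{(d+1)/2}$, passing to the limit and integrating in $z$, we find

$$
\int\varkappa^{(d-1)/2}\Big(\frac{d-1}2\,\varkappa\,h(y,1)+b(y)\Big)f(y)\,d\tau=0
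$$

on every chord. The weight is again smooth and positive, so $f=0$ by Lemma 7.1. Hence $g=\tilde g$ wherever $a>0$, and $\sigma_s=\tilde\sigma_s$ everywhere. ∎
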